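\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[tiny]{titlesec}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{axiom}[theorem]{Axiom}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\apd}{\mathsf{apd}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\ev}{\mathsf{ev}}
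\newcommand{\ind}{\mathsf{ind}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\node}{\mathsf{sup}}
\newcommand{\cocone}{\mathsf{cocone}}
\newcommand{\transport}{\mathsf{transport}}
\newcommand{\issmall}{\mathsf{issmall}}
\newcommand{\isprop}{\mathsf{isprop}}
\newcommand{\isset}{\mathsf{isset}}
\newcommand{\iscontr}{\mathsf{iscontr}}
\newcommand{\isgen}{\mathsf{isgen}}

\title{Colimits from limits in impredicative Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the problem of large elimination for impredicative encodings in type theory with one impredicative univalent universe. If the universe contains a set with two distinct points, the theory proves propositional resizing and has natural numbers, W-types with small labels, pushouts and truncations, all with their unrestricted elimination rules. We also show that such pushouts cannot in general be constructed inside the universe.
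\end{abstract}

\section{Introduction}

A universe $\U$ is \textit{impredicative} if it is closed under dependent products indexed by arbitrary types. In such a universe a data type can be encoded by quantifying over all of its algebras, as in B\"ohm-Berarducci \cite{BB} and in the Calculus of Constructions \cite{CH}. Shulman \cite{Sh11} observed that this also makes sense for higher inductive types. The circle, for instance, is encoded as $\prod_{X:\U}\prod_{x:X}(x=x)\to X$. These encodings have a recursion principle, but in general no induction principle \cite{Geu}.

Awodey, Frey and Speight \cite{AFS} recovered induction by cutting the encodings down to their natural elements. Their sums and natural numbers eliminate into the sets of $\U$, and their circle into the $1$-types of $\U$. Bronsveld, Geuvers and van der Weide \cite{BGW} treat W-types, quotients and coinductive types at the level of sets. Shulman \cite{Sh18} removed the bound on the truncation level by splitting an idempotent, which takes a limit indexed by the natural numbers. Uemura \cite{Uem} proved that an impredicative universe can be univalent, using a model in cubical assemblies.

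However, all these encodings eliminate only into types that belong to $\U$, and $\U$ itself is not one of them. Without \textit{large elimination} one cannot define a family of types by recursion on a number, or the universal cover of the circle by recursion on the circle. Even induction on a large proposition is a difficulty, since propositional resizing fails in Uemura's model. This leaves the question of whether impredicativity can produce inductive and higher inductive types with their full elimination rules.

We show that in the presence of univalence it can. One step of our proof resembles the computation of limits by Bardomiano Mart\'inez \cite{Bar} in the simplicial type theory of \cite{RS}. He proves that a diagram in a directed univalent family with an inhabited fiber has a limit exactly when its dependent product is small \cite[Propositions 5.7 and 5.10]{Bar}. He also proves that smallness, like the existence of a limit, is a proposition \cite[Corollaries 5.5 and 4.6]{Bar}. We work in an undirected universe where the dependent product is always small. The universe then has limits over all propositions, however large, and this turns out to constrain every type that the theory can form.

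\subsection{Colimits and large elimination}

Let $\T$ be Martin-L\"of type theory with $\Pi$-types, $\Sigma$-types, identity types, a unit type, function extensionality and one impredicative univalent universe $\U$. We assume that $\U$ contains a set with two distinct points. No other inductive type is assumed. Our main result is the following.

\begin{theorem}\label{main}
In any context of $\T$:
\begin{enumerate}
\item Every proposition and every identity type is equivalent to a type in $\U$.
\item There are an empty type, binary sums of arbitrary types, and a type of natural numbers in $\U$.
\item For $A:\U$ and any family $B$ over $A$, there is a W-type with labels $A$ and arities $B$ in $\U$.
\item Any two parallel functions have a coequalizer, any span has a pushout, and any type has an $n$-truncation for each $n\geq -1$.
\end{enumerate}
The types in (2)--(4) satisfy their dependent elimination rules for every family of types of $\T$ (of $n$-types, for the $n$-truncation). The computation rules hold up to identification.
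\end{theorem}

Part (4) is an analogue of Par\'e's theorem that the finite colimits of a topos can be built from its remaining structure \cite{Par}. The pushouts we construct are large types. This is unavoidable: by \Cref{notsmall}, $\T$ cannot construct a circle in $\U$ that has large elimination.

The main new ingredient is \Cref{alltame}. It says that every type of $\T$ is locally small, and is a sheaf for the propositions that $\U$ cannot distinguish from truth. Part (1) follows. In particular, the counterexample to resizing in \cite{Uem} is not definable in $\T$. Part (1) then lets us replace elimination into a large type by elimination into its identity types, which are small.

Several of the other ingredients are adapted from earlier work. Extending a partially defined type by a dependent product appears in \cite{Esc,RSS}. Obtaining an initial algebra by splitting an idempotent is Shulman's idea \cite{Sh16,Sh18}. Our coequalizers generalize Voevodsky's quotients \cite{Voe} and the circle of torsors of Bezem, Buchholtz, Grayson and Shulman \cite{BBGS}, and they are modeled on the description of path spaces by Kraus and von Raumer \cite{KvR}. For truncations the construction is close to that of \cite{CORS}. Sums from a subobject classifier, and induction from the Peano axioms, are studied for $\infty$-categories in \cite{FR} and \cite{Ras}.

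\subsection{Outline}

\Cref{sec:theory} specifies the theory and collects standard facts. In \Cref{sec:resizing} we compute limits over dense propositions and deduce part (1) of \Cref{main}. Part (2) is proved in \Cref{sec:nat}. In \Cref{sec:initial} we construct initial models in $\U$ for a general class of signatures, and obtain part (3). \Cref{sec:colimits} proves part (4). Finally, \Cref{sec:semantics} discusses models and extensions of $\T$, and the limitations of the theorem.

\paragraph{Scope.}
\Cref{main} is a schema: each family of types of $\T$ has its own derivation. If larger universes are added, we obtain elimination only into the types described in \Cref{extensions}. We make no claim about arbitrary recursive higher inductive types.

\section{Small types, impredicativity and dense propositions}\label{sec:theory}

We follow the notation of \cite{HoTT}. We freely use its results about identity types, equivalences and $n$-types, such as the descriptions of paths in $\Sigma$-types and $\Pi$-types. Concatenation of paths is written $p\cdot q$.

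\subsection{The type theory}

The types of $\T$ are generated by the unit type $\one$, dependent products and sums with their $\eta$-rules, intensional identity types, a type $\U$, and a type $\El(a)$ for each $a:\U$. There are no other type formers.

\begin{definition}
A type $A$ is \textbf{small} if there is an element of
\[
\issmall(A):\equiv\sum_{a:\U}\big(\El(a)\simeq A\big).
\]
It is \textbf{locally small} if $x=y$ is small for all $x,y:A$.
\end{definition}

Put $\Omega:\equiv\sum_{a:\U}\isprop(\El(a))$ and $\bot:\equiv\prod_{Q:\Omega}\El(\pr_1Q)$. We write $\neg A$ for $A\to\bot$.

\begin{axiom}\label{axioms}
We assume the following.
\begin{enumerate}
\item Function extensionality holds for all families of types.
\item For $a,b:\U$, the canonical map $(a=b)\to(\El(a)\simeq\El(b))$ is an equivalence.
\item The type $\one$ is small, and small types are closed under $\Sigma$-types and identity types. If $A$ is any type and each $B(x)$ is small, then $\prod_{x:A}B(x)$ is small.
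\item There is a small set $\mathbb B$ with points $b_0,b_1$ such that $\neg(b_0=b_1)$.
\end{enumerate}
\end{axiom}

As in \cite{Uem}, closure is required only up to equivalence. Our arguments also apply if it holds judgmentally.

\begin{lemma}\label{smallprop}
For any type $A$, the type $\issmall(A)$ is a proposition.
\end{lemma}
\begin{proof}
Given an element $(a,\sigma)$, composition with $\sigma$ and univalence give $\issmall(A)\simeq\sum_{b:\U}(b=a)$, which is contractible.
\end{proof}

From now on we omit $\El$ and identify a small type with its code, transporting any structure along the equivalence. Note that if $f$ is a function between small types, then the proposition that $f$ is an equivalence is small.

\subsection{Dense propositions}

For any type $A$ define, as in \cite{Uem},
\[
A^*:\equiv\prod_{Q:\Omega}(A\to Q)\to Q.
\]
This is a small proposition and there is a map $A\to A^*$. Any map from $A$ to a small proposition factors through it.

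\begin{definition}
A proposition $P$ is \textbf{dense} if $P^*$ is inhabited. A type $A$ is \textbf{$P$-null} if the constant map $\triangle:A\to(P\to A)$ is an equivalence.
\end{definition}

Thus, if $P$ is dense, we may assume $P$ while proving any small proposition. The next lemma is standard \cite{RSS}.

\begin{lemma}\label{nullclosure}
Suppose that $B(x)$ is $P$-null for each $x:A$. Then $\prod_{x:A}B(x)$ is $P$-null. If $A$ is also $P$-null, then so is $\sum_{x:A}B(x)$.
\end{lemma}
\begin{proof}
For the product, exchange the two arguments. For the sum, identify $P\to\sum_xB(x)$ with $\sum_{f:P\to A}\prod_{p:P}B(fp)$. The constant map is then induced by the equivalence $\triangle:A\to(P\to A)$ and the equivalences $\triangle:B(x)\to(P\to B(x))$ over it.
\end{proof}

\section{Limit over a dense proposition as dependent product}\label{sec:resizing}

The goal of this section is to show that every type is null for every dense proposition. We begin with the small types.

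\begin{lemma}\label{smallnull}
If $P$ is a dense proposition and $A$ is small, then $A$ is $P$-null.
\end{lemma}
\begin{proof}
The type $P\to A$ is small by impredicativity, so the claim is a small proposition. We may therefore assume $P$. Then $P$ is contractible and the claim is clear.
\end{proof}

For the universe the argument resembles one in \cite{Bar}. A diagram $P\to\U$ is constant at $X$ exactly when $X$ is its limit, and the limit is the dependent product.

\begin{proposition}\label{universenull}
Let $P$ be a dense proposition. The fiber of $\triangle:\U\to(P\to\U)$ over a family $A$ is equivalent to $\issmall\big(\prod_{p:P}A(p)\big)$. Hence $\U$ is $P$-null.
\end{proposition}
\begin{proof}
By univalence and function extensionality, the fiber is equivalent to
\[
\sum_{X:\U}\prod_{p:P}\big(X\simeq A(p)\big).
\]
Fix $X:\U$. A cone $(f_p:X\to A(p))_{p:P}$ is the same as a map $f:X\to\prod_pA(p)$. It suffices to show that $f$ is an equivalence if and only if every $f_p$ is one.

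For any $p:P$ the type $P$ is contractible, so the projection $\prod_{p'}A(p')\to A(p)$ is an equivalence. Therefore, given $p$, the map $f$ is an equivalence if and only if $f_p$ is. This proves one direction. For the other, suppose that every $f_p$ is an equivalence. The source and target of $f$ are small, so the statement that $f$ is an equivalence is a small proposition. We may thus assume that some $p:P$ is given, and we are done.

Finally, $\issmall(\prod_pA(p))$ is inhabited by impredicativity and is a proposition by \Cref{smallprop}. So all fibers of $\triangle$ are contractible.
\end{proof}

The next definition is made in the metatheory, because it quantifies over types.

\begin{definition}\label{tame}
A type $\Gamma\vdash A$ is \textbf{tame} if:
\begin{enumerate}
\item it is derivable in context $\Gamma$ that $A$ is locally small;
\item for every substitution $\sigma:\Delta\to\Gamma$, and every type $\Delta\vdash P$ with terms of $\isprop(P)$ and $P^*$, it is derivable in context $\Delta$ that $A[\sigma]$ is $P$-null.
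\end{enumerate}
\end{definition}

Tameness is stable under substitution and invariant under equivalence.

\begin{proposition}\label{tameclosure}
The type $\U$ and all small types are tame. Tame types are closed under $\Pi$-types, $\Sigma$-types and identity types.
\end{proposition}
\begin{proof}
Small types are tame by \Cref{axioms}(3) and \Cref{smallnull}. For $X,Y:\U$, the type $X=Y$ is equivalent to the small type $X\simeq Y$. Together with \Cref{universenull}, this shows that $\U$ is tame. An identity type of a tame type is small, hence tame.

Suppose that $\Gamma\vdash A$ and $\Gamma,x:A\vdash B$ are tame. The identity types of the product and the sum are
\begin{align*}
(f=g)&\simeq\prod_{x:A}\big(f(x)=g(x)\big),\\
\big((x,y)=(x',y')\big)&\sime\sum_{p:x=x'}\big(\transport^B(p,y)=y'\big).
\end{align*}
Both are small by \Cref{axioms}(3). Now let $\sigma$ and $P$ be as in \Cref{tame}(2). Apply that condition to $A$, and also to $B$ in the context $\Delta,x:A[\sigma]$. Then \Cref{nullclosure} shows that the product and the sum are $P$-null.
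\end{proof}

\begin{theorem}\label{alltame}
Every type of $\T$ is tame.
\end{theorem}
\begin{proof}
Argue by induction on the formation of the type. \Cref{tameclosure} covers every type former of $\T$.
\end{proof}

In particular every type is locally small. The other half of \Cref{main}(1) is the following.

\begin{corollary}[Propositional resizing]\label{resizing}
For every type $\Gamma\vdash A$ there is a term of $\isprop(A)\to\issmall(A)$.
\end{corollary}
\begin{proof}
Work in the context $\Gamma,\,h:\isprop(A),\,d:A^*$. Here $A$ is a dense proposition and is tame, so $A$ is $A$-null. The preimage of $\id_A$ under $\triangle:A\to(A\to A)$ is an element of $A$. Thus, if $A$ is a proposition, there are maps in both directions between $A$ and the small proposition $A^*$.
\end{proof}

It follows that $A^*$ eliminates into all propositions, so it is the propositional truncation of $A$. We write it as $\|A\|$ from now on, and use it to interpret $\exists$. For the same reason,
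\[
P\vee Q:\equiv\prod_{R:\Omega}(P\to R)\to(Q\to R)\to R
\]
eliminates into all propositions.

\section{Sums and natural numbers}\label{sec:nat}

\subsection{Sums}

By \Cref{resizing}, an element of $\bot$ proves every proposition, including $\iscontr(X)$ for any type $X$. Hence $\bot$ is an empty type with unrestricted elimination. Moreover, if $\neg Q$ holds, then every dependent product over $Q$ is contractible. This gives definition by cases.

\begin{lemma}\label{cases}
Let $P,Q$ be families of propositions over a type $K$, such that $P(k)\vee Q(k)$ and $\neg(P(k)\times Q(k))$ for all $k$. For any family $X$ over $K$, the restriction map
\[
\prod_{k:K}X(k)\longrightarrow\Big(\prod_{k:K}P(k)\to X(k)\Big)\times\Big(\prod_{k:K}Q(k)\to X(k)\Big)
\]
is an equivalence.
\end{lemma}
\begin{proof}
The map is the product over $k$ of the maps
\[
X(k)\to(P(k)\to X(k))\times(Q(k)\to X(k)).
\]
Being an equivalence is a proposition, so we may assume $P(k)$ or $Q(k)$. If $P(k)$ holds, then the first component is an equivalence and the second factor is contractible. The other case is symmetric.
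\end{proof}

Let $\two$ be the subset of $\mathbb B$ defined by $b=b_0\vee b=b_1$, and call its two points $0$ and $1$.

\begin{proposition}\label{sums}
For any types $A_0$ and $A_1$, the type
\[
A_0+A_1:\equiv\sum_{t:\two}\big((t=0)\to A_0\big)\times\big((t=1)\to A_1\big)
\]
is a sum with unrestricted dependent elimination.
\end{proposition}
\begin{proof}
The subtype defined by $t=0$ is equivalent to $((0=0)\to A_0)\times((0=1)\to A_1)$, hence to $A_0$. Likewise the subtype defined by $t=1$ is equivalent to $A_1$. These equivalences give the two inclusions. Now apply \Cref{cases} to the two subtypes.
\end{proof}

\subsection{Natural numbers}

Let $\Set:\equiv\sum_{X:\U}\isset(X)$, and consider the small set of Church numerals
\[
N_0:\equiv\prod_{X:\Set}X\to(X\to X)\to X.
\]
Put $0:\equiv\lambda X\,x\,f.\,x$ and $n+1:\equiv\lambda X\,x\,f.\,f(n\,X\,x\,f)$. Define $\N$ as the intersection of all subsets $N_0\to\Omega$ that contain $0$ and are closed under successor. It is a small set.

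\begin{lemma}\label{peano}
The set $\N$ satisfies induction for all families of propositions, and primitive recursion into small sets. The successor is injective and $\neg(n+1=0)$ for all $n$.
\end{lemma}
\begin{proof}
By \Cref{resizing}, a family of propositions over $\N$ determines a subset of $N_0$. Induction then follows from the definition of $\N$.

For a small set $X$, the function $n\mapsto n\,X\,x\,f$ satisfies the equations of iteration. Given $x_0:X$ and $g:\N\times X\to X$, iterate $(k,x)\mapsto(k+1,g(k,x))$ starting from $(0,x_0)$. The first component of the resulting function is the identity, by induction. So the second component satisfies the equations of primitive recursion.

In particular there is a predecessor function, so the successor is injective. There is also a function $\N\to\mathbb B$ with $0\mapsto b_0$ and $n+1\mapsto b_1$, which gives the last claim.
\end{proof}

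Thus $\N$ is a model of Heyting arithmetic, and it has the usual order. We need the following properties of it. The relation $k\leq0$ means $k=0$, and $k<0$ never holds. The relation $k\leq n+1$ is the exclusive disjunction of $k\leq n$ and $k=n+1$. The relation $k<n+1$ is the exclusive disjunction of $k<n$ and $k=n$.

\begin{theorem}\label{nat}
Let $X$ be any family of types over $\N$, with $x_0:X(0)$ and $s_n:X(n)\to X(n+1)$. There is $\ind:\prod_nX(n)$ such that $\ind(0)=x_0$ and $\ind(n+1)=s_n(\ind(n))$ for all $n$.
\end{theorem}
\begin{proof}
Consider the type of solutions up to $n$,
\[
T_n:\equiv\sum_{f:\prod_{k\leq n}X(k)}\big(f(0)=x_0\big)\times\prod_{k<n}\big(f(k+1)=s_k(f(k))\big).
\]
Applying \Cref{cases} to the two products, we get
\[
T_0\simeq\sum_{x:X(0)}(x=x_0),\qquad
T_{n+1}\simeq\sum_{t:T_n}\ \sum_{x:X(n+1)}\big(x=s_n(t(n))\big).
\]
The first component of the second equivalence is restriction. So $T_0$ is contractible, and restriction $T_{n+1}\to T_n$ is an equivalence. By \Cref{peano}, the proposition $\iscontr(T_n)$ holds for all $n$.

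Let $t_n$ be the center of $T_n$ and put $\ind(n):\equiv t_n(n)$. Then $\ind(0)=x_0$. Since $t_{n+1}$ restricts to $t_n$, we also have
\[
\ind(n+1)=s_n(t_{n+1}(n))=s_n(t_n(n))=s_n(\ind(n)).\qedhere
\]
\end{proof}

\section{Initial models as retracts of dependent products}\label{sec:initial}

An initial object is a limit of the identity functor. In a directed univalent family, such a limit is just the dependent product of all the objects. Here naturality is not automatic, so the product is too big. We will find the initial object as a retract of it.

\subsection{Signatures and models}

\begin{definition}
A \textbf{signature} consists of a type $I$ of sorts and finitely many types of operations. Each operation $o$ has a type $A_o$ as its arity, input sorts $i_o:A_o\to I$, and an output sort $t_o:I$. None of these types need be small. A type of operations of arity $\one$ may be declared \textbf{invertible}. A signature also has a \textbf{level} $n\in\{-1,0,1,\dots,\infty\}$, where every type counts as an $\infty$-type.

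A \textbf{model} is a family $X:I\to\U$ of $n$-types together with functions
\[
\mu_o:\Big(\prod_{p:A_o}X(i_op)\Big)\to X(t_o),
\]
which are equivalences for the invertible operations. A \textbf{homomorphism} $X\to Y$ is a family of functions $f:X(i)\to Y(i)$ with paths $F_{o,x}:f(\mu_ox)=\mu_o(f\circ x)$. A model $X$ is \textbf{initial} if the type $\Hom(X,Y)$ of homomorphisms is contractible for every model $Y$.
\end{definition}

\begin{observation}\label{wild}
We use three facts about homomorphisms.
\begin{enumerate}
\item The composite of $(f,F)$ and $(g,G)$ is $g\circ f$ with the paths $\ap_g(F_{o,x})\cdot G_{o,f\circ x}$. Composition is associative and unital, by functoriality of $\ap$ and the groupoid laws. The associativity path is reflexivity on underlying functions.
\item A path $(f,F)=(g,G)$ is given by a homotopy $\theta:f\sim g$ together with identifications
\[
F_{o,x}\cdot\ap_{\mu_o}(\theta x)=\theta_{\mu_ox}\cdot G_{o,x}.
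\]
Here $\theta x:f\circ x=g\circ x$ comes from function extensionality.
\item Call a homomorphism an \textbf{isomorphism} if its underlying functions are equivalences. For a model $X$, the type of models $Y$ with an isomorphism $X\to Y$ is contractible. Indeed, univalence contracts the carriers and the equivalences, and function extensionality then contracts the operations and the paths $F$. Consequently isomorphic models are equal, and $f\circ v=g\circ v$ implies $f=g$ when $v$ is an isomorphism.
\end{enumerate}
\end{observation}

The next lemma is a variant of Shulman's theorem that quasi-idempotents split \cite{Sh16}, and it uses the same sequential limit. We include a proof because our hypothesis is slightly weaker and our natural numbers compute only up to identification.

\begin{lemma}\label{split}
Let $X$ be small, let $e:X\to X$, and let $K_x:e(ex)=ex$ for $x:X$. Suppose that $\ap_e(K_{ey})=K_{e(ey)}$ for all $y:X$. Then there are a small type $R$ and maps $\iota:R\to X$ and $\rho:X\to R$ with $\rho\iota\sim\id$ and $\iota\rho\sim e$.
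\end{lemma}
\begin{proof}
Let $R:\equiv\sum_{a:\N\to X}\prod_k(e(a_{k+1})=a_k)$. A path $(a,\alpha)=(b,\beta)$ in $R$ is given by paths $\xi_k:a_k=b_k$ with $\alpha_k\cdot\xi_k=\ap_e(\xi_{k+1})\cdot\beta_k$. Define $\hat e,\sigma:R\to R$ and $c:X\to R$ by
\[
\hat e(a,\alpha):\equiv(ea_k,\ap_e\alpha_k)_k,\qquad
\sigma(a,\alpha):\equiv(a_{k+1},\alpha_{k+1})_k,\qquad
c(x):\equiv(ex,K_x)_k.
\]
Taking $\xi_k:\equiv\alpha_k$ shows that $\hat e\sigma\sim\id$.

We claim that $\hat e\hat e(a,\alpha)=\hat e(c(a_0))$ for all $(a,\alpha):R$. Transporting the hypothesis along $\alpha_k$ gives $\ap_e(K_{a_k})=K_{ea_k}$ for every $k$. By \Cref{nat} there are paths $\gamma_k:ea_k=ea_0$ with
\[
\gamma_{k+1}=K_{a_{k+1}}^{-1}\cdot\ap_e(\alpha_k)\cdot\gamma_k.
\]
Using this equation, and then the naturality of $K$ along $\gamma_{k+1}$, we compute
\begin{align*}
\ap_e\ap_e(\alpha_k)\cdot\ap_e(\gamma_k)
&=\ap_e(K_{a_{k+1}})\cdot\ap_e(\gamma_{k+1})\\
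&=K_{ea_{k+1}}\cdot\ap_e(\gamma_{k+1})\\
&=\ap_e\ap_e(\gamma_{k+1})\cdot K_{ea_0}\\
&=\ap_e\ap_e(\gamma_{k+1})\cdot\ap_e(K_{a_0}).
\end{align*}
So $\xi_k:\equiv\ap_e(\gamma_k)$ proves the claim.

Put $\rho:\equiv\hat ec$ and $\iota(a,\alpha):\equiv a_2$. The claim, applied to $\sigma\sigma(a,\alpha)$, gives $\rho\iota\sim\hat e\hat e\sigma\sigma\sim\id$. Also $\iota\rho(x)\equiv e(ex)=ex$.
\end{proof}

\begin{theorem}\label{initial}
For every signature, the type of initial models is contractible.
\end{theorem}
\begin{proof}
Any two initial models are isomorphic, hence equal, and being initial is a proposition. So it is enough to construct one initial model.

\textit{The product.} Let $Z(i):\equiv\prod_XX(i)$, where $X$ ranges over all models. This type is small by impredicativity. With the pointwise operations $Z$ is a model, and each projection $Z\to X$ is a homomorphism.

\textit{An endomorphism that equalizes everything.} Let
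\[
Z'(i):\equiv\sum_{z:Z(i)}\ \prod_X\ \prod_{f,g:\Hom(Z,X)}\big(f(z)=g(z)\big).
\]
This is a small $n$-type. For a family of inputs $(z,\theta)$, define
\[
\mu_o(z,\theta):\equiv\big(\mu_oz,\ \lambda X\,f\,g.\ F_{o,z}\cdot\ap_{\mu_o}(\theta_{X,f,g})\cdot G_{o,z}^{-1}\big),
\]
where $F$ and $G$ are the paths belonging to $f$ and $g$. If $o$ is invertible, this is an equivalence on the first component and a fiberwise equivalence on the second. So $Z'$ is a model. The first projection $\pi:Z'\to Z$ is a homomorphism. By \Cref{wild}(2) and the definition of the operations, the second component of $Z'$ gives $f\circ\pi=g\circ\pi$ for all $f,g:\Hom(Z,X)$.

Let $e:\Hom(Z,Z)$ be the projection $Z\to Z'$ followed by $\pi$. Then
\begin{equation}\label{equalizes}
f\circ e=g\circ e\qquad\text{for every model $X$ and all }f,g:\Hom(Z,X).
\end{equation}

\textit{Splitting.} Taking $f:\equiv e$ and $g:\equiv\id$ gives a path $\kappa:e\circ e=e$. Let $K_z:e(ez)=ez$ be its underlying homotopy. Fix a sort $i$ and $y:Z(i)$, and define $\phi:\Hom(Z,Z)\to Z(i)$ by $\phi(f):\equiv f(ey)$. By \eqref{equalizes} there are paths $k_f:\phi(\id)=\phi(f)$ for all $f$. Path induction gives $\ap_\phi(p)=k_f^{-1}\cdot k_g$ for any $p:f=g$. Thus $\ap_\phi$ takes parallel paths to equal paths.

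There are two paths from $e\circ(e\circ e)$ to $e\circ e$. One is $\ap_{e\circ-}(\kappa)$, and the other is the associativity path followed by $\ap_{-\circ e}(\kappa)$. By \Cref{wild}(1), their images under $\ap_\phi$ are $\ap_e(K_{ey})$ and $K_{e(ey)}$. So \Cref{split} applies at each sort. We obtain small types $R(i)$ and maps $\iota,\rho$ with $\rho\iota\sim\id$ and $\iota\rho\sim e$. It follows that $e\iota\sim\iota$ and $\rho e\sim\rho$.

\textit{The retract is a model.} Put $\mu^R_o(x):\equiv\rho(\mu_o(\iota\circ x))$. Since $e$ is a homomorphism, we have
\begin{align*}
\iota(\mu_o^Rx)&=e(\mu_o(\iota\circ x))=\mu_o(e\circ\iota\circ x)=\mu_o(\iota\circ x),\\
\rho(\mu_oz)&=\rho(e(\mu_oz))=\rho(\mu_o(e\circ z))=\mu_o^R(\rho\circ z).
\end{align*}
These paths make $\iota$ and $\rho$ into homomorphisms. Each $R(i)$ is a retract of an $n$-type, hence an $n$-type. If $o$ is invertible and $\nu$ is an inverse of $\mu_o$ on $Z$, the same two equations show that $\rho\nu\iota$ is an inverse of $\mu^R_o$. So $R$ is a model.

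\textit{Initiality.} The underlying functions of the homomorphism $v:\equiv\rho\circ e\circ\iota$ are homotopic to identities, so $v$ is an isomorphism. For any model $X$ and $f,g:\Hom(R,X)$, equation \eqref{equalizes} gives
\[
f\circ v=(f\circ\rho)\circ e\circ\iota=(g\circ\rho)\circ e\circ\iota=g\circ v.
\]
Hence $f=g$ by \Cref{wild}(3). So $\Hom(R,X)$ is a proposition. It contains the composite of $\iota$ with the projection $Z\to X$, and is therefore contractible.
\end{proof}

Initiality gives induction in the usual way; compare \cite{AGS}. A \textbf{fibered model} over $X$ is a family of small types $D(x)$, for $i:I$ and $x:X(i)$, with functions
\[
\nu_{o,x}:\Big(\prod_{p:A_o}D(xp)\Big)\to D(\mu_ox),
\]
such that the total types $\sum_xD(x)$ form a model $\tilde D$ under the induced operations. A \textbf{section} is a family $d(x):D(x)$ with paths $d(\mu_ox)=\nu_{o,x}(d\circ x)$.

\begin{corollary}\label{induction}
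Every fibered model over an initial model has a section.
\end{corollary}
\begin{proof}
Let $X$ be initial. The description of paths in $\Sigma$-types gives
\[
\Hom(X,\tilde D)\simeq\sum_{(f,F):\Hom(X,X)}\ \sum_{d:\prod_xD(fx)}\ \prod_{o,x}\Big(\transport^D(F_{o,x},d(\mu_ox))=\nu_{o,f\circ x}(d\circ x)\Big).
\]
Both $\Hom(X,\tilde D)$ and $\Hom(X,X)$ are contractible, so the inner sum is contractible for every $(f,F)$. For the identity homomorphism it is the type of sections.
\end{proof}

\subsection{W-types}

Let $A$ be small and let $B$ be any family over $A$. Take the signature of level $\infty$ with one sort, and one operation of arity $B(a)$ for each $a:A$. Denote its initial model by $W$ and its operations by $\node(a,f)$.

\begin{theorem}\label{wtypes}
Let $X$ be any family of types over $W$, with functions
\[
s_{a,f}:\Big(\prod_{b:B(a)}X(fb)\Big)\to X(\node(a,f)).
\]
There is $\ind:\prod_wX(w)$ such that $\ind(\node(a,f))=s_{a,f}(\ind\circ f)$ for all $a,f$.
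\end{theorem}
\begin{proof}
For small $X$ this is \Cref{induction}. Since $\sum_a(B(a)\to W)$ is small, we obtain a function $u$ from $W$ to this type with $u(\node(a,f))=(a,f)$. A second induction gives $\node(u(w))=w$. So $\node$ is an equivalence.

For general $X$ we first define the graph of $\ind$. Take the signature of level $\infty$ with sorts $\sum_wX(w)$, and one operation for each $a$, $f$ and $g:\prod_bX(fb)$. This operation has arity $B(a)$, input sorts $(fb,gb)$ and output sort $(\node(a,f),s_{a,f}(g))$. Let $G$ be the initial model, and put
\[
T(w):\equiv\sum_{x:X(w)}G(w,x),\qquad T_{a,f}:\equiv\prod_{b:B(a)}T(fb).
\]
The operations of $G$ give maps $c_{a,f}:T_{a,f}\to T(\node(a,f))$, which act by $s_{a,f}$ on first components.

We claim that if $T_{a,f}$ is contractible, then so is $T(\node(a,f))$. For $t:T(w)$ define
\[
M(w,t):\equiv\prod_{a,f}\ \prod_{p:\node(a,f)=w}\isprop(T_{a,f})\to\prod_{y:T_{a,f}}\big(\transport^T(p,c_{a,f}(y))=t\big).
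\]
This is a product of identity types, so it is small by \Cref{alltame}. Suppose that $w$ is $\node(a',f')$ and $t$ is $c_{a',f'}(y')$. Since $\node$ is an equivalence, in proving $M(w,t)$ we may assume that $(a,f,p)$ is $(a',f',\refl)$. Then $y=y'$, which gives the required path. Thus $M$ is a fibered model over $G$, and by \Cref{induction} it has a section. Taking $p:\equiv\refl$, and $y$ the center of $T_{a,f}$, proves the claim.

The proposition $\iscontr(T(w))$ is small by \Cref{resizing}. By the claim and induction, it holds for all $w$. Let $t(w)$ be the center and let $\ind(w)$ be its first component. We have $t(\node(a,f))=c_{a,f}(t\circ f)$, and taking first components gives the computation rule.
\end{proof}

\section{Colimits and truncations}\label{sec:colimits}

Fix arbitrary types $V,E$, functions $\partial_0,\partial_1:E\to V$, and a level $n\in\{-1,0,\dots,\infty\}$, with the convention $\infty+1=\infty$. We construct the coequalizer of $\partial_0$ and $\partial_1$ among $(n+1)$-types. A point of it will be represented by the family of its path spaces to the points of $V$.

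\begin{definition}
A \textbf{local system} is a family $L:V\to\U$ of $n$-types with equivalences $\mu_e:L(\partial_0e)\to L(\partial_1e)$ for $e:E$. We write $\Loc$ for the type of local systems. An element $x:L(v)$ is a \textbf{generator} if, for every local system $M$, evaluation
\[
\ev_x:\Hom(L,M)\to M(v)
\]
is an equivalence. We write $\isgen(x)$ for this proposition.
\end{definition}

Local systems are the models of a signature with sorts $V$ and invertible operations $E$. If we add one constant of sort $v$, that is, an operation of arity $\bot$, then the models are the pairs $(L,x)$ with $x:L(v)$. The homomorphisms $(L,x)\to(M,y)$ form the fiber of $\ev_x$ over $y$. So $x$ is a generator exactly when $(L,x)$ is initial.

\begin{lemma}\label{allgen}
If a local system has a generator, then all of its elements are generators.
\end{lemma}
\begin{proof}
Let $x_0$ be a generator of $L$. For $x:L(\partial_0e)$ we have $\ev_{\mu_ex}\sim\mu_e\circ\ev_x$, by the definition of a homomorphism. Since $\mu_e$ is an equivalence, $\isgen(x)$ holds if and only if $\isgen(\mu_ex)$ does. These propositions are small, and subtypes of $n$-types are $n$-types because $n\geq-1$. Hence $\isgen$ is a fibered model over the initial model $(L,x_0)$. By \Cref{induction} it has a section.
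\end{proof}

\begin{definition}
The \textbf{coequalizer} of $\partial_0,\partial_1$ is the type
\[
C:\equiv\sum_{L:\Loc}\Big\|\sum_{v:V}\sum_{x:L(v)}\isgen(x)\Big\|.
\]
For $v:V$, put $S_v:\equiv\sum_{L:C}L(v)$.
\end{definition}

\begin{lemma}\label{singleton}
Each $S_v$ is contractible, and $C$ is an $(n+1)$-type.
\end{lemma}
\begin{proof}
Let $L:\Loc$ and $x:L(v)$. By \Cref{allgen}, $L$ belongs to $C$ if and only if $x$ is a generator. So $S_v$ is equivalent to the type of initial models $(L,x)$, which is contractible by \Cref{initial}.

Let $L,M:C$. The statement that $L=M$ is an $n$-type is a proposition, so we may choose $v$ and $x:L(v)$. As $S_v$ is contractible, transport of $x$ gives an equivalence $(L=M)\simeq M(v)$, and $M(v)$ is an $n$-type.
\end{proof}

We can now define the constructors. Let $s_v$ be the center of $S_v$ and put $q(v):\equiv\pr_1(s_v)$. For $e:E$, define $\bar e:S_{\partial_0e}\to S_{\partial_1e}$ by $\bar e(L,x):\equiv(L,\mu_ex)$. Contractibility gives a path $\ell_e:\bar e(s_{\partial_0e})=s_{\partial_1e}$. We put
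\[
\glue_e:\equiv\ap_{\pr_1}(\ell_e):q(\partial_0e)=q(\partial_1e).
\]

For a local system $L$ and any type $Y$, the type of cocones on the elements of $L$ is
\[
\cocone(L,Y):\equiv\sum_{g:\prod_v(L(v)\to Y)}\ \prod_{e:E}\ \prod_{x:L(\partial_0e)}\big(g(x)=g(\mu_ex)\big).
\]
The next lemma says that all such cocones are constant when $L$ belongs to $C$. It is the counterpart of \cite[Lemma 5.9]{Bar}, and it is where we pass from small types to large ones.

\begin{lemma}\label{constant}
Let $L:C$ and let $Y$ be any $(n+1)$-type. The map $\triangle:Y\to\cocone(L,Y)$ that sends $y$ to the constant cocone $(\lambda v\,x.\,y,\ \lambda e\,x.\,\refl)$ is an equivalence.
\end{lemma}
\begin{proof}
The claim is a proposition, so by \Cref{resizing} we may choose a generator $x_0$ of $L$. Evaluation at $x_0$ is a left inverse of $\triangle$. To see that it is a right inverse, take a cocone $(g,\phi)$ and put $y:\equiv g(x_0)$ and
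\[
D(x):\equiv\big(y=g(x)\big).
\]
Each $D(x)$ is an $n$-type, and it is small by \Cref{alltame}. Concatenation with $\phi_{e,x}$ is an equivalence $D(x)\to D(\mu_ex)$, and $\refl$ is an element of $D(x_0)$. So $D$ is a fibered model over $(L,x_0)$. By \Cref{induction} there are paths $h_x:y=g(x)$ with $h_{\mu_ex}=h_x\cdot\phi_{e,x}$. This is exactly a path $\triangle y=(g,\phi)$.
\end{proof}

\begin{theorem}\label{coequalizer}
For any family $X$ of $(n+1)$-types over $C$, the map
\[
\prod_{L:C}X(L)\longrightarrow\sum_{f:\prod_vX(qv)}\ \prod_{e:E}\big(\transport^X(\glue_e,f(\partial_0e))=f(\partial_1e)\big)
\]
that sends $u$ to $(u\circ q,\ \lambda e.\,\apd_u(\glue_e))$ is an equivalence.
\end{theorem}
\begin{proof}
We factor the map through $\prod_{L:C}\cocone(L,X(L))$. The first factor sends $u$ to $\lambda L.\,\triangle(u(L))$, and it is an equivalence by \Cref{constant}.

After distributing the product over the sum and exchanging arguments, an element of the middle type is a pair
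\[
g:\prod_{v:V}\prod_{s:S_v}X(\pr_1s),\qquad
\phi:\prod_{e:E}\prod_{s:S_{\partial_0e}}\big(g(s)=g(\bar es)\big).
\]
The second factor sends this pair to $f(v):\equiv g(s_v)$, together with the paths
\[
\transport^X(\glue_e,g(s_{\partial_0e}))=\transport^X(\glue_e,g(\bar es_{\partial_0e}))=g(s_{\partial_1e}).
\]
The first of these is induced by $\phi_e(s_{\partial_0e})$. The second is $\apd_g(\ell_e)$, where transport along $\ell_e$ is identified with transport along $\ap_{\pr_1}(\ell_e)$.

Since each $S_v$ is contractible, $g\mapsto f$ is an equivalence. For fixed $g$, we evaluate $\phi_e$ at the center of a contractible type, apply a transport, and concatenate with a fixed path. Each of these steps is an equivalence. Hence the second factor is an equivalence.

If $(g,\phi)$ comes from $u$, then $g$ is $u\circ\pr_1$ and $\phi$ is reflexivity. The displayed path is then $\apd_{u\circ\pr_1}(\ell_e)$. By path induction, this agrees with $\apd_u(\glue_e)$ under the same identification. So the composite is the map in the statement.
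\end{proof}

An inverse of this equivalence is a dependent eliminator, and the homotopy that makes it a right inverse gives both computation rules. We can now finish the proof of \Cref{main}.

\begin{corollary}\label{pushouts}
Coequalizers, pushouts and $m$-truncations for $m\geq-1$ exist for all types, with unrestricted dependent elimination.
\end{corollary}
\begin{proof}
For coequalizers take $n=\infty$. The pushout of $A\leftarrow E\to B$ is the coequalizer of the two maps $E\to A+B$, by \Cref{sums}. For the $m$-truncation of $V$ with $m\geq0$, take $E:\equiv\bot$ and $n=m-1$. The case $m=-1$ was treated in \Cref{sec:resizing}.
\end{proof}

\begin{remark}
Take $n=\infty$ and let $X$ be constant at $\U$. By univalence, \Cref{coequalizer} gives the descent equivalence $(C\to\U)\simeq\Loc$. For $V\equiv E\equiv\one$, it says that families of small types over the circle are small types with an automorphism. This is the instance of large elimination that defines the universal cover.
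\end{remark}

\section{The semantics of the impredicative theory}\label{sec:semantics}

Uemura's cubical assemblies \cite{Uem} model the first three parts of \Cref{axioms}. The empty type and the booleans lie in the universe of that model, so the fourth part holds and $\bot$ is empty. Hence $\T$ is consistent.

The same model contains a family of propositions that is not small. This does not contradict \Cref{resizing}, since a model may have types that no type of $\T$ denotes. What remains true in general is the following.

\begin{corollary}\label{extensions}
Let $\T'$ be an extension of $\T$ in which \Cref{axioms} holds for all types, such as the internal language of a model or an extension by larger universes. The tame types of $\T'$ include $\U$ and all small types, and are closed under $\Pi$-types, $\Sigma$-types and identity types. \Cref{main} holds in $\T'$ when the given types and the families eliminated into are tame.
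\end{corollary}
\begin{proof}
The proof of \Cref{tameclosure} applies to $\T'$ unchanged. The proof of \Cref{resizing} uses only that the proposition in question is tame. In the later sections, local smallness and resizing are applied only to types built from $\U$, small types, the given types and the family eliminated into. All such types are tame.
\end{proof}

\subsection{The size of colimits}

The natural numbers and W-types of \Cref{main} are small, but the coequalizer $C$ was defined as a subtype of the large type $\Loc$. One can obtain a small type from it. Apply \Cref{initial} at level $\infty$ to the signature with one sort and a constant for each point of $C$. This gives a map $C\to C'$ with $C'$ small, such that $(C'\to Y)\to(C\to Y)$ is an equivalence for all small $Y$. So $C'$ is a coequalizer with respect to small types, as in \cite{Sh18}. However, no construction can provide both smallness and large elimination.

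\begin{proposition}\label{notsmall}
The theory $\T$ does not prove that there is a small type with a point and a loop that satisfies the recursion principle of the circle for the type $\U$.
\end{proposition}
\begin{proof}
Let $S$ be such a type, with loop $\ell$. By recursion and univalence there is a family $S\to\U$ on which transport along $\ell$ is conjugate to the swap of $\two$. Hence $\neg(\ell=\refl)$.

Now translate $\T$ into itself by replacing $\U$ with $\Set$ and keeping the other type formers. All parts of \Cref{axioms} are preserved. Indeed, $\Set$ is univalent and contains $\one$ and $\mathbb B$, and sets are closed under $\Sigma$-types, identity types and arbitrary products. The translation of $\bot$ is equivalent to $\bot$, because propositions are sets.

If $\T$ proved that $S$ exists, the translation would give a set with a loop $\ell$ such that $\neg(\ell=\refl)$. This would be a proof of $\bot$, contrary to consistency.
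\end{proof}

\begin{remark}
\Cref{axioms}(4) cannot be omitted from \Cref{main}. Finite sets, with $\U:\equiv\{\emptyset,\one\}$ and equality as the identity type, satisfy the other three parts. A type of natural numbers with unrestricted elimination has an injective successor that misses zero, so it cannot be a finite set.
\end{remark}

\end{document}
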